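# Sharp finite element rates for measure-valued control of the wave equation in dimensions one, two and three

Claude

*Autonomous unpublished manuscript*

**Abstract.** Finite element error estimates for measure-valued optimal control of the wave equation were known only in one dimension, with orders well below those observed numerically. We prove estimates in dimensions $d\le3$, for fixed and for moving sources, with a merely measurable wave speed and no structural assumption on the optimal control. For fixed sources and targets with the regularity of a point-source wave, the order is $(4-d)/3$ for the state and $2(4-d)/3$ for the cost, up to logarithms. We prove matching lower bounds in each dimension, and a convergence rate for the controls.

## 1. The problem and the results

### 1.1 Setting

Let $\Omega\subset\mathbb R^d$, $d\le3$, be a bounded convex polytope, $I=(0,T)$ and $Q=I\times\Omega$. A prime denotes $\partial_t$. The state equation is
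$$\rho y''-\nabla\cdot(\kappa\nabla y)=u,\qquad y|_{\partial\Omega}=0,\qquad y(0)=y'(0)=0 .$$
The coefficients $\rho(x),\kappa(x)$ lie between two positive constants. **The coefficient $\rho$ is only measurable**, and the mesh need not resolve its jumps. For $d\ge2$ we assume $\kappa\in C^\infty(\bar\Omega)$. For $d=1$ we assume that $\kappa$ is piecewise $H^1$, with finitely many jumps located at mesh nodes.

The control space $\mathcal M=\mathcal C^*$ is one of the following.

* *Fixed sources:* $\mathcal M=\mathcal M(\Omega;L^2(I))$, with $\|p\|_{\mathcal C}^2=\sup_x\int_Ip^2\,dt$.
* *Moving sources:* $\mathcal M=L^2_{w^*}(I;\mathcal M(\Omega))$, with $\|p\|_{\mathcal C}^2=\int_I\sup_xp^2\,dt$.

In both cases $\|p\|_{\mathcal C}\le\|p\|_{2,\infty}:=\|p\|_{L^2(I;L^\infty)}$. Each $u\in\mathcal M$ is a measure on $Q$ with total variation $|u|(Q)\le T^{1/2}\|u\|_{\mathcal M}$.

Let $H=L^2(\Omega,\rho\,dx)$. Let $A$ be the self-adjoint operator in $H$ given by the form $a(f,g)=\int\kappa\nabla f\cdot\nabla g$ on $H^1_0$, and put $\mathbb H^s=D(A^{s/2})$. Then $\mathbb H^2\subset C_0(\Omega)$, and $\mathbb H^2=H^2\cap H^1_0$ if $d\ge2$. We identify $f\in H$ with the measure $\rho f\,dx$. Thus $\mathcal M\subset L^2(I;\mathbb H^{-2})$ and the equation reads $y''+Ay=u$. Put
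$$\mathcal Y^s=L^2(I;\mathbb H^s)\times\mathbb H^s\times\mathbb H^{s+1},\qquad Su=\big(y,\,y(T),\,A^{-1}y'(T)\big)\in\mathcal Y^{-1}.$$

The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $H$, $L^2(I;H)$ or $\mathcal Y^0$, according to the argument, and $\|\cdot\|_s=\|A^{s/2}\cdot\|$. Let $\Delta_k$ be the spectral projector for $2^k\le A^{1/2}<2^{k+1}$ if $k\ge1$, and for $A^{1/2}<2$ if $k=0$. The Nikolskii space $\mathcal B^s\supset\mathcal Y^s$ has the norm $\sup_k2^{ks}\|\Delta_kz\|$.

Given $z\in\mathcal Y^0$ and $\alpha>0$, we minimize
$$j(u)=\tfrac12\|Su-z\|^2+\alpha\|u\|_{\mathcal M},$$
with $j(u)=\infty$ if $Su\notin\mathcal Y^0$. Weak-star compactness and injectivity of $S$ give a unique minimizer $\bar u$. We write $\bar y$ for its state, $\bar Y=S\bar u$ and $\bar r=\bar Y-z$.

We use the discretization of [1, 4]. Let $V_\tau$ and $V_h\subset H^1_0$ be the continuous piecewise linear spaces on a uniform time grid of step $\tau$ and a quasi-uniform simplicial mesh of size $h$. Put $V_\vartheta=V_\tau\otimes V_h$. Let $\mathcal Y_\vartheta$ consist of the triples $Y=(y,y(T),\zeta)$ with $y\in V_\vartheta$, $y(0)=0$ and $\zeta\in V_h$. Define
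$$b(Y,\varphi)=\int_I\Big[-(y',\varphi')-(\sigma-\tfrac16)\tau^2a(y',\varphi')+a(y,\varphi)\Big]dt+a(\zeta,\varphi(T)).$$
Then $S_\vartheta u\in\mathcal Y_\vartheta$ is defined by $b(S_\vartheta u,\varphi)=\langle u,\varphi\rangle$ for all $\varphi\in V_\vartheta$. The parameter $\sigma$ is fixed. We assume
$$1+(\sigma-\tfrac14)\tau^2\lambda\ge c_0>0\quad\text{for every eigenvalue }\lambda\text{ of }a\text{ on }V_h,\tag{1}$$
which is no restriction if $\sigma\ge\frac14$.

Let $\bar u_\vartheta$ be any minimizer of $j_\vartheta(u)=\frac12\|S_\vartheta u-z\|^2+\alpha\|u\|_{\mathcal M}$, and let $\bar Y_\vartheta=S_\vartheta\bar u_\vartheta$. Put
$$\operatorname{Err}=\|\bar Y_\vartheta-\bar Y\|^2+|j_\vartheta(\bar u_\vartheta)-j(\bar u)|,\qquad \delta=\tau+h\ell,$$
where $\ell=1$ for $d=1$ and $\ell=1+|\log h|$ for $d\ge2$. Throughout, $\delta$ is smaller than a constant independent of $z$ and $\alpha$.

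### 1.2 Previous results

Kunisch, Trautmann and Vexler [2] proved well-posedness for fixed sources and constant coefficients when $d\le3$. To my knowledge, the best error estimates are those of Trautmann, Vexler and Zlotnik [1], for $d=1$ and $\rho,\kappa\in H^1$. They obtained:

* state order $1/3$ for moving sources, with $z\in\mathcal B^{1/2}$;
* state order $2/3$ for fixed sources, with $z\in\mathcal B^{3/2}$;
* cost order $2/3$ in both cases.

Their experiments showed the orders $1$ and $2$, even for a discontinuous coefficient outside their theory. They considered similar estimates "impossible in multidimensional settings" for lack of regularity. The later paper [3] allows $d\le3$, but treats controls of bounded variation in time with prescribed bounded spatial profiles.

### 1.3 New results

Put $\omega(\varepsilon,z)=\|\min(1,\varepsilon A^{1/2})z\|$.

**Theorem 1.** *For $d\le3$, both control spaces and every $z\in\mathcal Y^0$,*
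$$\operatorname{Err}\le C\,\omega(\delta^{2/3},z)^2 ,$$
*where $C$ depends on $z$ and $\alpha$ only through an upper bound for $\|z\|/\alpha$. In particular:*

* $\operatorname{Err}=O(\delta^{4/3})$ *for $z\in\mathcal Y^1$;*
* $\operatorname{Err}=O(\delta^{4/3}|\log\delta|)$ *for $z\in\mathcal B^1$;*
* $\operatorname{Err}=O(\delta^{4s/3})$ *for $z\in\mathcal B^s$, $0<s<1$.*

**Theorem 2.** *Let $d=1$, let $\kappa$ be piecewise Lipschitz and let the sources be fixed. If $z\in\mathcal B^{3/2}$, then*
$$\operatorname{Err}\le C(\tau+h)^2|\log(\tau+h)|.$$
*The same holds for the functional $\frac12\|y-g\|^2+\alpha\|u\|_{\mathcal M}$ with time-independent $g\in BV(\Omega)$, the state error being measured in $L^2(Q)$.*

The last statement covers both numerical examples of [1].

**Theorem 3.** *Let $d\le3$, $\rho=\kappa=1$, $\sigma\ge\frac14$ and $0\in\Omega$. For either control space there are a target $z\in\mathcal B^{2-d/2}$, whose optimal control is the constant point source $\boldsymbol\delta_0$, and $c>0$ such that, whenever $\tau\le c$ and $h\ell\le c\tau$,*
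$$\|\bar Y_\vartheta-\bar Y\|\ge c\,\delta^{(4-d)/3},\qquad j_\vartheta(\bar u_\vartheta)-j(\bar u)\ge c\,\delta^{2(4-d)/3}.$$

The table compares the orders for (state, cost), ignoring logarithms.

| $d$ | Sources | Target | [1] | This paper |
|---|---|---|---|---|
| 1 | fixed | $\mathcal B^{3/2}$ | 2/3, 2/3 | 1, 2 (sharp) |
| 1 | moving | $\mathcal Y^1$ | 1/3, 2/3 | 2/3, 4/3 |
| 2 | both | $\mathcal B^1$ | none | 2/3, 4/3 (sharp) |
| 3 | both | $\mathcal B^{1/2}$ | none | 1/3, 2/3 (sharp) |
| 3 | both | $\mathcal Y^1$ | none | 2/3, 4/3 |

**Corollary 4.** *Let $\|\bar Y_\vartheta-\bar Y\|\le E\le1$, with $E\ge\delta$ if $d\le2$ and $E\ge\delta^{2/3}$ if $d=3$. Then $|\langle\bar u_\vartheta-\bar u,\psi\rangle|\le CE^{1/2}$ for every $1$-Lipschitz function $\psi$ on $\bar Q$ that vanishes on $\bar I\times\partial\Omega$.*

*Remarks.* The discrete functional in [1] is $j_\vartheta-\frac12\|z_3-R_hz_3\|_1^2$, where $R_h$ is the Ritz projection. The subtracted constant is $O(\omega(h,z)^2)$ and affects none of the results. Nonzero initial data are discussed at the end of §4. We do not treat observation on a subdomain, and we do not claim that the logarithms are necessary.

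### 1.4 Method

The proof of Theorem 1 has three main ingredients.

1. The optimal state inherits one derivative from the target, although a general measure-driven state is much rougher. We use the resolvent technique of Brezis and Stampacchia [5]. Improved regularity for elliptic measure control was found in [6].
2. The sign structure of $\bar u$ prevents its total variation from concentrating.
3. This allows a local correction of the discrete adjoint that restores dual feasibility to the required order.

Rough targets are then treated by nonlinear interpolation, in the spirit of [7].

We write $\lesssim$ for inequality up to a constant independent of $\tau$ and $h$. In §§2–4, constants depend on $z$ and $\alpha$ only as in Theorem 1. Comparison with $u=0$ gives
$$\|\bar u\|_{\mathcal M},\ \|\bar u_\vartheta\|_{\mathcal M}\le\|z\|^2/(2\alpha)\lesssim\min(\alpha,\|z\|).\tag{2}$$

## 2. Regularity of the optimal solution

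For $r\in\mathcal Y^s$, let $p=S^*r$ solve
$$\mathcal Dp:=(p''+Ap,\,-p'(T),\,p(T))=r .$$
The energy estimate is $\sup_t(\|p(t)\|_{s+1}+\|p'(t)\|_s)\lesssim\|r\|_s$. Expansion in eigenfunctions gives
$$(Su,\mathcal Dp)=\langle u,p\rangle\tag{3}$$
whenever $Su,\mathcal Dp\in\mathcal Y^0$ and $p\in L^2(I;\mathbb H^2)$. For $d=1$ the last condition is unnecessary, since $\mathcal M\subset L^2(I;\mathbb H^{-1})$.

For $0<\varepsilon\le1$, let $J=(1+\varepsilon^2A)^{-1}$. By the weak maximum principle, $J$ preserves positivity and $J1\le1$. By Minkowski's inequality it is a contraction on both spaces $\mathcal C$, and by duality on both spaces $\mathcal M$. It commutes with $S$ and $S^*$. We use the spectral bounds
$$\|(1-J)f\|\le\varepsilon\|f\|_1,\qquad \|AJf\|\le\varepsilon^{s-2}\|f\|_s\ \ (s=0,1),\qquad |((1-J^2)f,g)|\le2\varepsilon^2\|f\|_1\|g\|_1 .$$

In the rest of this section, $z\in\mathcal Y^1$ and $Z=\|z\|_1$.

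**Proposition 5.** $\|\bar Y\|_1^2+\|\bar r\|_1^2\le Z^2$.

*Proof.* For $0<\theta<1$, the control $\bar u-\theta(1-J)\bar u$ has norm at most $\|\bar u\|_{\mathcal M}$, and $S$ maps it to $\bar Y-\theta(1-J)\bar Y$. Optimality, with $\theta\to0$, gives $(\bar r,A_\varepsilon\bar Y)\le0$, where $A_\varepsilon=\varepsilon^{-2}(1-J)$. Since $z=\bar Y-\bar r$,
$$(A_\varepsilon\bar Y,\bar Y)+(A_\varepsilon\bar r,\bar r)\le(A_\varepsilon z,z)\le Z^2 .$$
As $\varepsilon\downarrow0$, the operators $A_\varepsilon$ increase to $A$. Apply monotone convergence. ∎

Hence $\bar p=S^*\bar r$ has norm $\lesssim Z$ in $C(\bar I;\mathbb H^2)\cap C^1(\bar I;\mathbb H^1)$. The embedding $\mathbb H^2\subset C^{1/2}$ and Agmon's inequality $\|f\|_\infty^2\lesssim\|f\|_1\|f\|_2$ yield
$$\|\bar p\|_{C^{1/2}(\bar Q)}+\|J^2\bar p\|_{C^{1/2}(\bar Q)}\lesssim Z.\tag{4}$$
Perturbing $\bar u$ by smooth functions and by multiples of itself gives
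$$\|\bar p\|_{\mathcal C}\le\alpha,\qquad(\bar Y,\bar r)=\langle\bar u,\bar p\rangle=-\alpha\|\bar u\|_{\mathcal M}.\tag{5}$$

As in [1, §4], equality in the duality pairing determines the form of $\bar u$. For fixed sources, $\bar u=-\alpha^{-1}\bar p\,dt\,d\mu(x)$, where $\mu\ge0$ has mass $\|\bar u\|_{\mathcal M}$. For moving sources,
$$\|\bar u(t)\|_{\mathcal M(\Omega)}=\alpha^{-1}\|\bar u\|_{\mathcal M}\|\bar p(t)\|_\infty,\qquad \|\bar p(t)\|_\infty\,\bar u(t)=-\bar p(t)\,|\bar u(t)|$$
for almost every $t$. In both cases, (2) gives
$$\bar u=-\bar p\,\nu,\qquad\nu\ge0,\qquad\nu(I'\times\Omega)\lesssim|I'|\quad\text{for all intervals }I'.\tag{6}$$

Tile $\mathbb R^{1+d}$ by grid cubes $q=I_q\times B_q$ of side $\varepsilon$, and write $Kq$ for concentric dilates. With suprema restricted to $\bar Q$ or $\bar\Omega$, define
$$\{g\}^2=\varepsilon^d\sum_B\sup_B|g|^2,\qquad[f]^2=\varepsilon^{d+1}\sum_q\sup_q|f|^2,\qquad|f|_*^2=\varepsilon\sum_{I'}\Big\|\sup_{t\in I'}|f(t,\cdot)|\Big\|^2 .$$
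Here $B$ runs over the spatial cubes and $I'$ over the time intervals of the tiling. The definitions and the one-dimensional Sobolev inequality give
$$\begin{gathered}\|f\|+\varepsilon^{1/2}\sup_t\|f(t)\|+\varepsilon^{d/2}\|f\|_{2,\infty}\lesssim[f],\\ \|f\|\le|f|_*\lesssim\|f\|+\varepsilon\|f'\|,\qquad[f]^2\lesssim\int_I\big(\{f\}^2+\varepsilon^2\{f'\}^2\big)dt.\end{gathered}\tag{7}$$
Moreover,
$$\{Jg\}\lesssim\|g\|,\qquad[Jf]\lesssim|f|_*,\qquad|Jf|_*\le|f|_*.\tag{8}$$
Indeed, a Sobolev extension and the scaled Sobolev inequality on each cube give $\{g\}\lesssim\|g\|+\varepsilon^2\|g\|_{H^2}$. For $d=1$ we use $\{g\}\lesssim\|g\|+\varepsilon\|g\|_1$ instead. This proves the first bound in (8). The other two follow from positivity of $J$.

Taking $\varepsilon=2^{-k}$ in (8), and then using duality, we also obtain
$$\|\Delta_kg\|_\infty\lesssim2^{kd/2}\|g\|,\qquad\|\Delta_k\mu\|\lesssim2^{kd/2}\|\mu\|_{\mathcal M(\Omega)}.\tag{9}$$

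**Proposition 6 (non-concentration).** *For $0<\varepsilon\le1$,*
$$\Sigma(\varepsilon):=\sum_q|\bar u|(q)^2\lesssim Z^2\varepsilon^{d-1}.$$
*Consequently $|\langle\bar u,f\rangle|\lesssim Z\varepsilon^{-1}[f]$ for continuous $f$.*

*Proof.* The consequence follows by Cauchy–Schwarz. By (6), $\sum_q\nu(q)^2\lesssim\varepsilon$. With (4) this gives $\Sigma(\varepsilon)\lesssim Z^2\varepsilon$, which settles $d\le2$.

Let $d=3$. Take an integer $K\ge3$, to be fixed later, and let $\varepsilon\le1/K$. Call a cube $q$ meeting $Q$ *signed* if $\bar p$ has no zero in $\overline{Kq}\cap\bar Q$. On any other cube, $|\bar p|\le C_KZ\varepsilon^{1/2}$ by (4). By (6), those cubes contribute at most $C_KZ^2\varepsilon^2$ to $\Sigma(\varepsilon)$.

If $q$ is signed, then $KB_q\subset\Omega$, and $\bar u$ has one sign on $Kq$. Choose standard nonnegative cutoffs $\chi\in C_c^\infty(3I_q)$ and $g_0\in C_c^\infty(3B_q)$, equal to $1$ on $I_q$ and $B_q$. Let $g_1\in C_c^\infty(KB_q)$ be the dilate of $g_0$ by $K/3$, normalized so that $\int\rho g_1=\int\rho g_0$. Then $0\le g_1\le CK^{-3}$, with $C$ independent of $K$. With $g=g_0-g_1$,
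$$|\bar u|(q)\le|\langle\bar u,\chi g_0\rangle|\le CK^{-3}|\bar u|(3I_q\times KB_q)+|\langle\bar u,\chi g\rangle|.$$

Each set $3I_q\times KB_q$ meets at most $C$ cubes of the $K\varepsilon$-grid. Each point lies in at most $CK^3$ of these sets. Therefore
$$\sum_q|\bar u|(3I_q\times KB_q)^2\le CK^3\,\Sigma(K\varepsilon).$$

By (3),
$$\langle\bar u,\chi g\rangle=\int_I\big[\chi''(\bar y,g)+\chi\,a(\bar y,g)\big]dt-\chi'(T)(\bar y(T),g)+\chi(T)(\bar y'(T),g).$$
Since $\int\rho g=0$, Poincaré's inequality gives
$$|(f,g)|+\varepsilon^2|a(f,g)|\le C_K\varepsilon^{5/2}\|\nabla f\|_{L^2(KB_q)}.$$
So the integral is at most $C_K\varepsilon\|\nabla\bar y\|_{L^2(Kq\cap Q)}$ in modulus. The terminal terms vanish unless $T\in3I_q$. In that case they are bounded by
$$C_K\varepsilon^{3/2}\big(\|\nabla\bar y(T)\|_{L^2(KB_q)}+\|\bar y'(T)\|_{L^2(KB_q)}\big).$$

Square, sum over $q$ and use Proposition 5. The result is
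$$\frac{\Sigma(\varepsilon)}{\varepsilon^2}\le\frac CK\,\frac{\Sigma(K\varepsilon)}{(K\varepsilon)^2}+C_KZ^2 .$$
Fix $K\ge2C$ and iterate until the scale lies in $(1/K,1]$, where $\Sigma\lesssim Z^2$. ∎

## 3. The discrete equation

We use the standard estimates
$$\|f-R_hf\|+h\|f-R_hf\|_1\lesssim h^s\|f\|_s\ \ (s=1,2),\qquad\|f-R_hf\|_\infty\lesssim h^{2-d/2}\|Af\|.\tag{10}$$
The discrete adjoint $\varphi=S_\vartheta^*r\in V_\vartheta$ solves $b(Y,\varphi)=(Y,r)$ for all $Y\in\mathcal Y_\vartheta$. Thus $(S_\vartheta u,r)=\langle u,S_\vartheta^*r\rangle$. The next lemma is essentially known [4]; we prove it under (1) alone.

**Lemma 7.** *The operators $S_\vartheta$ and $S^*_\vartheta$ are well defined, and $\varphi=S_\vartheta^*r$ satisfies $\sup_t(\|\varphi(t)\|_1+\|\varphi'(t)\|)\lesssim\|r\|$.*

*Proof.* Testing with $(0,0,\zeta)$ gives $\varphi(T)=R_hr_3$. Let $M=T/\tau$, and let $f_m$ be the integral of $r_1$ against the $m$-th temporal hat function, with $r_2$ added if $m=M$.

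Take components along a discrete eigenfunction with eigenvalue $\lambda$, and put $x=\tau^2\lambda$. By (1), the relation $4\sin^2(\theta/2)=x/(1+\sigma x)$ defines $\theta\in(0,\pi)$. The equations become
$$\varphi_{M-1}-\cos\theta\,\varphi_M=\frac{\tau f_M}{1+\sigma x},\qquad\varphi_{m-1}-2\cos\theta\,\varphi_m+\varphi_{m+1}=\frac{\tau f_m}{1+\sigma x}\quad(0<m<M).$$
Their unique solution is
$$\varphi_m=\cos((M-m)\theta)\,\varphi_M+\big[\lambda(1+(\sigma-\tfrac14)x)\big]^{-1/2}\sum_{k>m}\sin((k-m)\theta)f_k .$$
Use (1), the bound $2\sin(\theta/2)\lesssim\tau\sqrt\lambda$, and Minkowski's inequality. Since $\dim\mathcal Y_\vartheta=\dim V_\vartheta$, the operator $S_\vartheta$ is also well defined. ∎

Let $i_\tau$ be nodal interpolation in time and let $\Pi=i_\tau R_h$. Let $Nf$ solve $(Nf)''=f$ on each time cell and vanish at the nodes. Then $N$ is symmetric, $(1-i_\tau)f=Nf''$, and $N$ has norm $O(\tau^2)$ on $L^2(I;X)$ for any Banach space $X$. Put
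$$G=R_h-1+(\sigma-\tfrac16)\tau^2A,\qquad\mathcal Ep=\big(Gp''-NAp'',\,-Gp'(T),\,0\big).$$
By (10),
$$\|Gf\|\lesssim\delta^2\|Af\|,\qquad\|\mathcal Ep\|\lesssim\delta^2\big(\|Ap''\|+\|Ap'(T)\|\big).\tag{11}$$

**Lemma 8.** *Let $p,w\in H^2(I;\mathbb H^2)$ with $w(0)=w'(0)=0$, and let $v=w''+Aw$. Then*
$$S_\vartheta^*(\mathcal Dp+\mathcal Ep)=\Pi p,\tag{12}$$
$$(Sv,\mathcal Ep)=(w'',Gp)-(w'(T),Gp(T))-(Aw,Np''),\tag{13}$$
$$\|(S_\vartheta-S)v\|\lesssim\delta^2\big(\|Aw'\|+\|w''\|\big)+h\|w'(T)\|+\sup_\varphi|(Aw'',N\varphi)|.\tag{14}$$
*The supremum is over $\varphi\in V_\vartheta$ with $\|\varphi\|_1+\|\varphi'\|\le1$.*

*Proof.* The derivative $(i_\tau f)'$ is the cellwise mean of $f'$. Hence, for $Y\in\mathcal Y_\vartheta$,
$$b(Y,\Pi p)=-(y',p'+Gp')+(y,i_\tau Ap)+a(\zeta,p(T)).$$
Integration by parts gives (12). Two integrations by parts give (13).

Let $\hat W=(\Pi w,R_hw(T),R_hA^{-1}w'(T))\in\mathcal Y_\vartheta$. By (10), $\|\hat W-Sv\|$ is bounded by the first two terms on the right of (14). The same computation as above shows that $\Theta=S_\vartheta v-\hat W$ satisfies
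$$b(\Theta,\varphi)=(Gw',\varphi')+(Aw'',N\varphi).$$
Take $\varphi=S_\vartheta^*\Theta$ and apply Lemma 7. ∎

By (3) and (12), if $Su,r\in\mathcal Y^0$, then
$$((S_\vartheta-S)u,r)=((S_\vartheta-S)u,\,r-\mathcal Dp-\mathcal Ep)+\langle u,\Pi p-p\rangle-(Su,\mathcal Ep).\tag{15}$$

**Lemma 9 (comparison).** *Assume (5). Suppose that $v\in\mathcal M$ and $\tilde r\in\mathcal Y^0$ satisfy*
$$\|v\|_{\mathcal M}\le\|\bar u\|_{\mathcal M},\qquad\|S_\vartheta v-\bar Y\|\le E,\qquad|(S_\vartheta v-\bar Y,\bar r)|\le E^2,\tag{P}$$
$$\|S_\vartheta^*\tilde r\|_{\mathcal C}^2\le\alpha^2+E^2,\qquad\|\tilde r-\bar r\|\le E,\qquad|(\tilde r-\bar r,\bar Y)|\le E^2.\tag{D}$$
*Then $\operatorname{Err}\lesssim E^2$.*

*Proof.* By (5), for every $u$,
$$j_\vartheta(u)-j(\bar u)=\tfrac12\|S_\vartheta u-\bar Y\|^2+(S_\vartheta u,\bar r)+\alpha\|u\|_{\mathcal M}.\tag{16}$$
By (P) this is at most $\frac32E^2$ for $u=v$, and hence for $u=\bar u_\vartheta$. By (D) and (2),
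$$(\bar Y_\vartheta,\tilde r)+\alpha\|\bar u_\vartheta\|_{\mathcal M}\ge-\frac{E^2}{2\alpha}\|\bar u_\vartheta\|_{\mathcal M}\ge-CE^2,\qquad|(\bar Y_\vartheta,\tilde r-\bar r)|\le E\|\bar Y_\vartheta-\bar Y\|+E^2 .$$
Thus $\frac14\|\bar Y_\vartheta-\bar Y\|^2-CE^2\le j_\vartheta(\bar u_\vartheta)-j(\bar u)\le\frac32E^2$. ∎

## 4. Proof of Theorem 1

Set $\varepsilon=\delta^{2/3}$, so that $\delta^2=\varepsilon^3$ and $\tau,h\le\varepsilon^{3/2}$. In the norms $[\cdot]$ and $|\cdot|_*$, the operator $i_\tau$ is then bounded and $N$ has norm $O(\tau^2)$.

### 4.1 Local estimates for the Ritz projection

Let $d\ge2$, and let $\Omega_\varepsilon$ be the union of the grid cubes $B$ with $5B\subset\Omega$. Let $I_h$ be nodal interpolation in space. We use two published estimates, valid because $h/\varepsilon$ is small. For $5B\subset\Omega$, the interior estimate of Schatz and Wahlbin [8] states
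$$\|f-R_hf\|_{L^\infty(B)}\lesssim\ell\,\|f-I_hf\|_{L^\infty(2B)}+\varepsilon^{-d/2}\|f-R_hf\|_{L^2(2B)}.\tag{17}$$
For every $B$, with all sets intersected with $\Omega$, the local energy estimate [9, Theorem 3.4] gives
$$\|f-R_hf\|_{H^1(2B)}\lesssim\|f-I_hf\|_{H^1(3B)}+\varepsilon^{-1}\big(\|f-I_hf\|+\|f-R_hf\|\big).\tag{18}$$

**Lemma 10.** *Let $d\ge2$ and $f,g\in\mathbb H^2$.*

(a) $\{1_{\Omega_\varepsilon}(f-R_hf)\}\lesssim\delta^2\{Af\}$.

(b) *If $d=3$, then* $\|f-R_hf\|_\infty\lesssim h^{1/2}\max_B\|f\|_{H^2(4B\cap\Omega)}+\varepsilon\|Af\|$.

(c) *There is $c\in(0,1)$ such that $|R_hJ^2g|\le(1-c)\|g\|_\infty+C\varepsilon\|Ag\|$ on $\Omega\setminus\Omega_\varepsilon$.*

*Proof.* (a) Let $5B\subset\Omega$. Subtract an affine approximation of $f$ on $4B$ and apply the scaled interior Calderón–Zygmund estimate, whose $L^m$ constant is $O(m)$ for $m\ge2$. This gives
$$\|f-I_hf\|_{L^\infty(2B)}\lesssim h^{2-d/m}\|D^2f\|_{L^m(3B)}\lesssim mh^2(\varepsilon/h)^{d/m}\big(\|Af\|_{L^\infty(4B)}+\varepsilon^{-d/2}\|f\|_{H^2(4B)}\big).$$
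Take $m=2\ell$, insert this into (17), square, and sum over $B$ using (10).

(b) Put $\xi=R_hf-I_hf$, extended by zero. The inverse and Sobolev inequalities give
$$\|\xi\|_{L^\infty(B)}\lesssim h^{-1/2}\|\xi\|_{L^6(2B)}\lesssim h^{-1/2}\big(\|\nabla\xi\|_{L^2(2B)}+\varepsilon^{-1}\|\xi\|\big).$$
By (18) and (10), this is $\lesssim h^{1/2}\|f\|_{H^2(4B\cap\Omega)}+h^{3/2}\varepsilon^{-1}\|Af\|$. The interpolation error obeys the same bound, and $h^{3/2}\le\varepsilon^2$.

(c) Global $H^2$ regularity applied to a cutoff of $f$, together with Caccioppoli's inequality, gives
$$\|f\|_{H^2(4B\cap\Omega)}\lesssim\varepsilon^{d/2}\big(\|Af\|_\infty+\varepsilon^{-2}\|f\|_\infty\big).$$
Take $f=J^2g$. Since $\varepsilon^2AJ=1-J$, we have $\|f\|_\infty+\varepsilon^2\|Af\|_\infty\le3\|g\|_\infty$. By (b) if $d=3$, and by (10) if $d=2$,
$$\|f-R_hf\|_\infty\lesssim\varepsilon^{1/4}\|g\|_\infty+\varepsilon\|Ag\|.$$

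Let $l(x)$ be the distance to a supporting hyperplane of $\Omega$. For a large fixed $k$, the function $\beta=1-e^{-kl/\varepsilon}\ge0$ satisfies $\rho\beta-\varepsilon^2\nabla\cdot(\kappa\nabla\beta)\ge\rho$. Hence $J1\le\beta$. Points of $\Omega\setminus\Omega_\varepsilon$ lie within $C\varepsilon$ of $\partial\Omega$, so there $|f|\le\|g\|_\infty J1\le(1-2c)\|g\|_\infty$. This proves (c) for small $\varepsilon$. ∎

### 4.2 The primal competitor

Assume first that $z\in\mathcal Y^1$, with $Z=\|z\|_1$. We verify Lemma 9 with $E=C\varepsilon Z$. Put
$$v=J^2\bar u,\qquad w=J^2\bar y,\qquad p=J^2\bar p .$$
Then $\|v\|_{\mathcal M}\le\|\bar u\|_{\mathcal M}$ and $w,p\in H^2(I;\mathbb H^2)$. By Proposition 5,
$$\|Sv-\bar Y\|+\|\mathcal Dp-\bar r\|\lesssim\varepsilon Z,\qquad|(Sv-\bar Y,\bar r)|+|(\mathcal Dp-\bar r,\bar Y)|\lesssim\varepsilon^2Z^2.\tag{19}$$
Proposition 6, (8) and the equation $J\bar y''=J\bar u-AJ\bar y$ give
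$$|(J\bar u,f)|+|(J\bar y'',f)|+|(v,f)|+|(w'',f)|\lesssim Z\varepsilon^{-1}|f|_*\qquad(f\in H^1(I;H)).\tag{20}$$

*The strong error.* Let $g=\varepsilon^2Aw=(1-J)J\bar y$. Then $\|g\|,\|g(T)\|\le\varepsilon Z$ and $\|g'(T)\|\le Z$. By (20) and (7),
$$\|g'\|^2=(g'(T),g(T))-(J\bar y'',(1-J)g)\lesssim Z^2+Z\|g'\|.$$
Hence $\|Aw'\|\lesssim\varepsilon^{-2}Z$. We also have $\|w'(T)\|\le Z$. Since $\bar u$ has norm $\lesssim Z$ in $L^2(I;\mathbb H^{-2})$, the equation gives $\|w''\|\lesssim\varepsilon^{-2}Z$. For $\varphi$ as in (14), we have $|(1-J)\varphi|_*\lesssim\varepsilon$, so
$$|(Aw'',N\varphi)|=\varepsilon^{-2}|(J\bar y'',N(1-J)\varphi)|\lesssim\tau^2\varepsilon^{-2}Z\le\varepsilon Z .$$
Thus (14) gives
$$\|(S_\vartheta-S)v\|\lesssim\varepsilon Z.\tag{21}$$

*The weak error.* From (8) and $\bar p''=\bar r_1-A\bar p$,
$$\sup_t\big(\{Ap(t)\}+\varepsilon\{Ap'(t)\}\big)+\|p''\|+\varepsilon\|p''\|_1+\varepsilon^2\|Ap''\|\lesssim Z.\tag{22}$$
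Hence $[Ap]\lesssim Z$, $\|\mathcal Ep\|\lesssim\varepsilon Z$ and $|Gp|_*\lesssim\varepsilon^3Z$. By (20), (22) and $\|Aw\|\le Z/\varepsilon$, each term in (13) is $O(\varepsilon^2Z^2)$. With (19) we obtain
$$|(Sv,\mathcal Ep)|+|(\bar Y,\mathcal Ep)|\lesssim\varepsilon^2Z^2.\tag{23}$$
Next write
$$\Pi p-p=e-NJ^2\bar r_1,\qquad e=i_\tau(R_h-1)p+NAp .$$
By (22), and because $\mathbb H^2\subset L^\infty$,
$$|e|_*\lesssim\varepsilon^3Z,\qquad\|NJ^2\bar r_1\|_{2,\infty}\lesssim\tau^2\|AJ^2\bar r_1\|\lesssim\varepsilon^2Z.\tag{24}$$
So $|\langle v,\Pi p-p\rangle|\lesssim\varepsilon^2Z^2$, by (20) and (2). Now (15), with $u=v$ and $r=\bar r$, gives $|((S_\vartheta-S)v,\bar r)|\lesssim\varepsilon^2Z^2$. Together with (19) and (21), this proves (P).

### 4.3 The dual competitor

Put $\alpha_0=\|\bar p\|_{\mathcal C}$. Then $\|p\|_{\mathcal C}\le\alpha_0\le\min(\alpha,CZ)$.

For $d=1$, take $\tilde r=\mathcal Dp+\mathcal Ep$. By (10) and (22),
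$$\|\Pi p-p\|_{2,\infty}\lesssim h^{3/2}Z+\tau^2\|p''\|_1\lesssim\varepsilon^2Z.$$
So (D) follows from (12), (19) and (23).

For $d\ge2$ we move $p$ towards zero by the local size of $e$. By Lemma 10(a), (7) and (22),
$$[1_{\Omega_\varepsilon}e]\lesssim\varepsilon^3Z .$$
Let $\phi_q\in C_c^\infty(3q)$ be a standard nonnegative partition of unity. If $\overline{3q}\cap\bar Q$ is nonempty and contains no zero of $p$, let $s_q$ be the sign of $p$ there. Otherwise let $s_q=0$. Define
$$c_q=\sup_{3q}|1_{\Omega_\varepsilon}e|,\qquad\eta=\sum_qs_qc_q\phi_q,\qquad\tilde r=(\mathcal D+\mathcal E)(p-\eta).$$

Since $p$ vanishes on $\partial\Omega$, we have $\eta(t)\in C_c^\infty(\Omega)$. Every space-time derivative of order $k\le4$ satisfies $[\partial^k\eta]\lesssim\varepsilon^{3-k}Z$. Hence (7), (11) and Proposition 6 give
$$\|\mathcal D\eta\|\lesssim\varepsilon Z,\qquad\|\mathcal E\eta\|\lesssim\varepsilon^2Z,\qquad|(\bar Y,\mathcal D\eta)|=|\langle\bar u,\eta\rangle|\lesssim\varepsilon^2Z^2 .$$
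With (19) and (23), this proves the last two conditions in (D).

It remains to estimate $S_\vartheta^*\tilde r=\Pi(p-\eta)$. Put $F=p+e-\eta$ on $I\times\Omega_\varepsilon$, and $F=\Pi(p-\eta)$ on the rest of $Q$. By Lemma 10(a) and (7),
$$[1_{\Omega_\varepsilon}(\Pi\eta-\eta)]\lesssim\delta^2\big([A\eta]+\varepsilon[A\eta']+[\eta'']\big)\lesssim\varepsilon^4Z.$$
With (24) and (7), this gives $\|\Pi(p-\eta)-F\|_{2,\infty}\lesssim\varepsilon^2Z$. Using the formula for $\|\cdot\|_{\mathcal C}$ also for discontinuous functions, it therefore suffices to prove
$$\|F\|_{\mathcal C}^2\le\alpha_0^2+C\varepsilon^2Z^2.\tag{25}$$

*Interior points.* Let $\gamma(t)=\max\{c_q:t\in3I_q\}$. Then $|e|,|\eta|\le\gamma(t)$ on $I\times\Omega_\varepsilon$, and
$$\int_I\gamma^2\,dt\lesssim\varepsilon^{6-d}Z^2\le\varepsilon^3Z^2.$$
Fix $(t,x)\in I\times\Omega_\varepsilon$. There are two cases.

* If $s_q\ne0$ for every $q$ with $\phi_q(t,x)\neq0$, then $\eta\operatorname{sign}p\ge|e|$ at this point. So $p(e-\eta)\le0$.
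* Otherwise $p$ has a zero within distance $C\varepsilon$. So $|p(t,x)|\lesssim Z\varepsilon^{1/2}$ by (4).

In both cases,
$$F^2\le p^2+\Gamma(t),\qquad\Gamma=CZ\varepsilon^{1/2}\gamma+4\gamma^2,\qquad\int_I\Gamma\,dt\lesssim\varepsilon^2Z^2.\tag{26}$$

*The boundary layer.* Outside $\Omega_\varepsilon$ we have $F=R_hp-F_1$, where $F_1=R_h(Np''+i_\tau\eta)$. By (10),
$$\|F_1\|_{2,\infty}\lesssim\tau^2\|Ap''\|+[A\eta]\lesssim\varepsilon Z.$$
We use the inequality $((1-c)s+s')^2\le s^2+s'^2/c$.

For moving sources, apply Lemma 10(c) to $g=\bar p(t)$. In the layer this gives
$$F(t,x)^2\le\|\bar p(t)\|_\infty^2+C\varepsilon^2Z^2+C\|F_1(t)\|_\infty^2.$$
Combine this with (26) and $|p(t,x)|\le\|\bar p(t)\|_\infty$. Taking the supremum in $x$ and integrating gives (25).

For fixed sources, apply Lemma 10(c) to $g=\int_I\chi\bar p\,dt$ for all $\chi$ with $\|\chi\|_{L^2(I)}=1$. In the layer this gives $\|F(\cdot,x)\|_{L^2(I)}\le(1-c)\alpha_0+C\varepsilon Z$. In the interior, integrate (26) in time. Again (25) follows.

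Lemma 9 now yields $\operatorname{Err}\lesssim\varepsilon^2\|z\|_1^2$.

### 4.4 General targets

The maps $z\mapsto\bar Y(z)$ and $z\mapsto\bar Y_\vartheta(z)$ are the proximal maps of the closed convex functions
$$Y\mapsto\min\{\alpha\|u\|_{\mathcal M}:Su=Y\},\qquad Y\mapsto\min\{\alpha\|u\|_{\mathcal M}:S_\vartheta u=Y\}.$$
They are therefore nonexpansive. The optimal values are the corresponding Moreau envelopes, with gradients $z-\bar Y(z)$ and $z-\bar Y_\vartheta(z)$.

Let $z^\flat$ be the spectral projection of $z$ onto $\varepsilon^2A\le1$. Then $\|z^\flat\|\le\|z\|$ and
$$\varepsilon^2\|z^\flat\|_1^2+\|z-z^\flat\|^2=\omega(\varepsilon,z)^2=:\omega^2 .$$
We have shown that $\operatorname{Err}\lesssim\omega^2$ for the target $z^\flat$. By nonexpansiveness, $\|\bar Y_\vartheta-\bar Y\|\lesssim\omega$ for every target on the segment from $z^\flat$ to $z$. Integrating the difference of the two gradients along this segment bounds the cost error at $z$ by $C\omega^2$. ∎

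*Nonzero initial data.* These replace $z$ by $z-Y^0$ in $j$ and by $z-Y^0_\vartheta$ in $j_\vartheta$, where $Y^0$ and $Y^0_\vartheta$ are the exact and discrete free waves. The map $z\mapsto z-\bar Y_\vartheta(z)$ is also nonexpansive. So the state bounds hold for the target $z-Y^0$ with the additional term $\|Y^0-Y_\vartheta^0\|$, the classical error studied in [4].

## 5. Proof of Theorem 2

From now on, constants may depend on the data. In this section $d=1$ and $\kappa$ is piecewise Lipschitz. We need two further linear estimates. The first is
$$\|f-R_hf\|_\infty\lesssim h^2\|Af\|_\infty.\tag{27}$$
The interpolation error satisfies this bound. If $\kappa_h$ is the elementwise mean of $\kappa$, then for $\xi\in V_h$,
$$|a(f-I_hf,\xi)|=\Big|\int(\kappa-\kappa_h)\,\partial_x(f-I_hf)\,\partial_x\xi\Big|\lesssim h^2\|Af\|\|\xi\|_1.$$
So $\|R_hf-I_hf\|_1\lesssim h^2\|Af\|$, and (27) follows.

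The second is
$$\|S_\vartheta f\|\lesssim\|f\|_{C^1(\bar I;\mathbb H^{-2})}+\delta\|f\|_{C^1(\bar I;\mathbb H^{-1})}.\tag{28}$$
To prove it, let $\|r\|\le1$, $\varphi=S_\vartheta^*r$ and $\Psi(t)=\int_t^T\varphi$. Let $\chi\in V_\tau$ be $0$ before the time cell containing $t$ and $1$ after it. Test the adjoint equation with $(\chi\xi,\xi,0)$, where $\xi\in V_h$. Lemma 7 gives $\tau\|\varphi'(t)\|_1\lesssim1$ and $\|\Psi(t)-\int_I\chi\varphi\|_1\lesssim\tau$, and hence
$$|a(\xi,\Psi(t))|\lesssim\|\xi\|+\tau\|\xi\|_1 .$$
With $\xi=R_hA^{-1}g$, this yields $|\langle g,\Psi(t)\rangle|\lesssim\|g\|_{-2}+\delta\|g\|_{-1}$. Finally, $(S_\vartheta f,r)=\langle f(0),\Psi(0)\rangle+\int_I\langle f',\Psi\rangle\,dt$, which proves (28).

**Lemma 11.** *Let $u$ and $r$ lie in the unit balls of $C^1(\bar I;\mathcal M(\Omega))$ and $\mathcal B^{3/2}$. Then $\|Su\|_{\mathcal B^{3/2}}\lesssim1$, and*
$$\|(S_\vartheta-S)u\|+\|(S_\vartheta^*-S^*)r\|_{2,\infty}\lesssim\delta,\qquad|((S_\vartheta-S)u,r)|\lesssim\delta^2|\log\delta|.$$

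*Proof.* Subscripts $k$, $\le k$ and $>k$ denote dyadic spectral parts. Choose $n$ with $2^{-3n/2}\asymp\delta$. The state of $u$ satisfies
$$A^{1/2}y'(t)=\sin(tA^{1/2})u(0)+\int_0^t\sin((t-s)A^{1/2})u'(s)\,ds .$$
With (9) and the equation, this gives
$$\sup_t\big(\|y_k''(t)\|+\|y_k'(t)\|_1+\|Ay_k(t)\|\big)\lesssim2^{k/2}.\tag{29}$$
So $\|Su\|_{\mathcal B^{3/2}}\lesssim1$. Apply (14) to $u_{\le n}$, bounding its last term by $C\tau^2\|y_{\le n}''\|_1$. This gives $\|(S_\vartheta-S)u_{\le n}\|\lesssim\delta$. By (29), (28) and (9), also $\|Su_{>n}\|+\|S_\vartheta u_{>n}\|\lesssim\delta$.

Let $p_k=S^*\Delta_kr$ and $p=\sum_{k\le n}p_k$. The energy estimate and (11) give
$$\sup_t\|Ap_k(t)\|+\|p_k''\|\lesssim2^{-k/2},\qquad\|\mathcal Ep_k\|\lesssim\delta^22^{3k/2}.$$
Hence $\varrho=r-\mathcal Dp-\mathcal Ep$ satisfies $\|\varrho\|\lesssim\delta$. By (27) and (9), $\|\Pi p-p\|_{2,\infty}\lesssim n\delta^2$. By (12),
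$$(S_\vartheta^*-S^*)r=S_\vartheta^*\varrho+(\Pi p-p)-S^*r_{>n}.$$
The adjoint bound follows from Lemma 7 and $\mathbb H^1\subset L^\infty$.

We have $|(Su_{>k},\mathcal Ep_k)|\lesssim\delta^2$ by Cauchy–Schwarz, and $|(Su_{\le k},\mathcal Ep_k)|\lesssim\delta^2$ by (13) and (29). So $|(Su,\mathcal Ep)|\lesssim n\delta^2$, and (15) gives the last claim. ∎

Now let $z\in\mathcal B^{3/2}\subset\mathcal Y^1$. By §2, $\bar p\in C^1(\bar I;C_0(\Omega))$. Thus $\bar u=-\alpha^{-1}\bar p\mu$ and the controls $u_x=\bar p(\cdot,x)\boldsymbol\delta_x$, $x\in\Omega$, are uniformly bounded in $C^1(\bar I;\mathcal M(\Omega))$. In particular $\bar r\in\mathcal B^{3/2}$. Expanding the square and using Lemma 11,
$$\int_I(S_\vartheta^*\bar r)(t,x)^2\,dt\le\int_I\bar p(t,x)^2\,dt+2((S_\vartheta-S)u_x,\bar r)+\|(S_\vartheta^*-S^*)\bar r\|_{2,\infty}^2\le\alpha^2+C\delta^2|\log\delta| .$$
Lemma 9 therefore applies with $v=\bar u$, $\tilde r=\bar r$ and $E^2=C\delta^2|\log\delta|$. This proves the first statement of the theorem.

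For the second functional, replace $S$ and $S_\vartheta$ in the optimization problem by their first components, so that $\bar r=(\bar y-g,0,0)$. Since $S$ is bounded into $\mathcal Y^0$ for $d=1$, both (5) and Lemma 9 remain valid. We have
$$AS^*(g,0,0)=\big(1-\cos((T-t)A^{1/2})\big)g\in C(\bar I;H).$$
The variation used in Proposition 5, together with (8), gives for all $\varepsilon\le1$
$$((1-J)\bar y,\bar y)\le((1-J)\bar y,g)=\varepsilon^2\langle\bar u,JAS^*(g,0,0)\rangle\lesssim\varepsilon^{3/2}.$$
Hence $\|\Delta_k\bar y\|\lesssim2^{-3k/4}$. So $\bar p\in C^1(\bar I;\mathbb H^{2/3})\subset C^1(\bar I;C_0(\Omega))$, and the controls $\bar u$ and $u_x$ are bounded as before.

Since $g\in BV$, we have $\|\Delta_kg\|\lesssim2^{-k/2}$. In the decomposition
$$\bar r=(\bar y,0,A^{-1}g)-\mathcal D(A^{-1}g),$$
the first term therefore lies in $\mathcal B^{3/2}$. For the second term, (12) and (27) give $(S_\vartheta^*-S^*)\mathcal D(A^{-1}g)=(R_h-1)A^{-1}g=O(h^2)$ uniformly. So the bounds of Lemma 11 hold for $\bar r$, and the preceding argument applies. ∎

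## 6. Proof of Theorem 3

We use the maximum-norm estimate for the Laplacian on convex polytopes,
$$\|f-R_hf\|_\infty\lesssim h^2\ell\,\|f\|_{W^{2,\infty}}\qquad(f\in C_c^\infty(\Omega)).\tag{30}$$
See (27) for $d=1$, [10] for $d=2$ and [11] for $d=3$. Implicit constants in this section do not depend on the small number $c$.

**The target.** Choose $g\in C_c^\infty(\Omega)$ with $0\le g\le1$, equal to $1$ exactly at $0$. Put
$$\bar p=-\alpha T^{-1/2}g,\qquad z=S\boldsymbol\delta_0-\mathcal D\bar p .$$
The state of $\boldsymbol\delta_0$ is $\bar y=(1-\cos(tA^{1/2}))A^{-1}\boldsymbol\delta_0$, so $z\in\mathcal B^{2-d/2}$ by (9). The conditions (5) hold for $\boldsymbol\delta_0$ in both control spaces. By convexity and (3), $\bar u=\boldsymbol\delta_0$.

Let $E=\|\bar Y_\vartheta-\bar Y\|$ and
$$\mathcal R=\alpha\|\bar u_\vartheta\|_{\mathcal M}+\langle\bar u_\vartheta,\bar p\rangle\ \ge\ \alpha T^{-1/2}\int_Q(1-g)\,d|\bar u_\vartheta|\ \ge0 .$$
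Since $\mathcal E\bar p=0$, we have $S_\vartheta^*\bar r=R_h\bar p$. Optimality under scaling of $\bar u_\vartheta$ gives $(\bar Y_\vartheta-z,\bar Y_\vartheta)+\alpha\|\bar u_\vartheta\|_{\mathcal M}=0$. From this, (16) and (30),
$$\mathcal R\lesssim E+h^2\ell,\qquad j_\vartheta(\bar u_\vartheta)-j(\bar u)\ge\tfrac12E^2-Ch^2\ell.\tag{31}$$

**A test function on the wave front.** Put $\varepsilon=\tau^{2/3}$ and $\beta=(3-d)/2\in[0,1]$. Fix $t_0\in(0,T)$ with $\{|x|\le2t_0\}\subset\Omega$. For $t<t_0$, the state $\bar y$ vanishes where $|x|>t$. Where $|x|<t$, it equals
$$\tfrac12(t-|x|),\qquad\tfrac1{2\pi}\operatorname{arcosh}(t/|x|),\qquad\tfrac1{4\pi|x|}$$
for $d=1,2,3$ respectively. Near the front, $\bar y$ is thus $(t-|x|)_+^\beta$ times a smooth positive function.

Choose a nonzero $\chi\in C_c^\infty(t_0/2,t_0)$ with $\chi\ge0$, and $\phi\in C_c^\infty(-1,1)$ with $\int_0^1s^\beta\phi^{(4)}(s)\,ds\ne0$. Put
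$$\psi=\chi(t)\,|x|^{(1-d)/2}\,\phi\big((t-|x|)/\varepsilon\big).$$
Its support has measure $O(\varepsilon)$ and stays away from $x=0$. The radial form of the Laplacian gives $\psi''-\Delta\psi=O(\varepsilon^{-1})$. With (11) we get $\|\mathcal D\psi\|+\|\mathcal E\psi\|\lesssim\varepsilon^{-1/2}$.

Since $(\bar Y,\mathcal D\psi)=\langle\boldsymbol\delta_0,\psi\rangle=0$, identity (12) gives
$$(\bar Y,\mathcal E\psi)=\langle\bar u_\vartheta,\Pi\psi\rangle-(\bar Y_\vartheta-\bar Y,\mathcal D\psi+\mathcal E\psi).$$
The function $1-g$ is bounded below on the support of $i_\tau\psi$, so $|\langle\bar u_\vartheta,i_\tau\psi\rangle|\lesssim\mathcal R$. By (30), $\|\Pi\psi-i_\tau\psi\|_\infty\lesssim h^2\ell\,\varepsilon^{-2}\le c^2\varepsilon$. With (31) we obtain
$$|(\bar Y,\mathcal E\psi)|\lesssim\varepsilon^{-1/2}E+c^2\varepsilon^\beta.\tag{32}$$

**The consistency error.** With $f=A\psi''$,
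$$(\bar Y,\mathcal E\psi)=(\bar y,(R_h-1)\psi'')+\big(\bar y,(\sigma-\tfrac16)\tau^2f-Nf\big).$$

For the first term, split $\bar y$ spectrally at $2^n\asymp1/\varepsilon$. By (9), $\|\bar y_{>n}\|\lesssim\varepsilon^{\beta+1/2}$ and $\|\bar y_{\le n}''\|\lesssim\varepsilon^{\beta-3/2}$. Integrating by parts twice in time for the low part, we bound this term by
$$Ch^2\big(\varepsilon^{\beta+1/2}\|A\psi''\|+\varepsilon^{\beta-3/2}\|A\psi\|\big)\lesssim h^2\varepsilon^{\beta-3}\le c^2\varepsilon^\beta .$$

For the second term, on each time cell $[t_m,t_{m+1}]$,
$$-Nf=\tfrac12(t-t_m)(t_{m+1}-t)f+O(\tau^3\varepsilon^{-5}).$$
The remainder is supported in $|t-|x||\le2\varepsilon$, and $\bar y=O(\varepsilon^\beta)$ on its support. The periodic factor has mean $\tau^2/12$, and its deviation from the mean has a primitive of size $O(\tau^3)$. For each $x$, the function $t\mapsto\bar yf$ has variation $O(\varepsilon^{\beta-4})$. So the second term equals
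$$(\sigma-\tfrac1{12})\tau^2(\bar y,f)+O(\tau^3\varepsilon^{\beta-4}).$$
Finally,
$$f=-\varepsilon^{-4}\chi(t)|x|^{(1-d)/2}\phi^{(4)}\big((t-|x|)/\varepsilon\big)+O(\varepsilon^{-3}).$$
The substitution $t=|x|+\varepsilon s$ gives $(\bar y,f)=c_1\varepsilon^{\beta-3}+O(\varepsilon^{\beta-2})$ with $c_1\ne0$.

For small $c$ we conclude that $|(\bar Y,\mathcal E\psi)|\gtrsim\varepsilon^\beta$. By (32), $E\gtrsim\varepsilon^{\beta+1/2}=\tau^{(4-d)/3}$. Since $h^2\ell\le c^2\tau^2$ and $\delta\asymp\tau$, the cost bound follows from (31). ∎

## 7. Proof of Corollary 4

Put $\lambda=E^{1/2}$. Extend $\psi$ constantly in time, cut it off within distance $O(\lambda)$ of $\partial\Omega$, and mollify at scale $\lambda$. For $d=1$, do this in the variable $\xi=\int dx/\kappa$, in which $A=-(\rho\kappa)^{-1}\partial_\xi^2$. We obtain $p\in H^2(I;\mathbb H^2)$ with $\|p-\psi\|_\infty\lesssim\lambda$, whose derivatives of order $1\le k\le4$ are $O(\lambda^{1-k})$.

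By (10) if $d\le2$, and by Lemma 10(b) if $d=3$,
$$\|\Pi p-p\|_\infty\lesssim\tau+E/\lambda\lesssim\lambda.$$
By (3), (12) and (11),
$$|\langle\bar u_\vartheta,\Pi p\rangle-\langle\bar u,p\rangle|=|(\bar Y_\vartheta-\bar Y,\mathcal Dp)+(\bar Y_\vartheta,\mathcal Ep)|\lesssim E\lambda^{-1}+\delta^2\lambda^{-3}\lesssim\lambda .$$
Both controls have bounded total variation by (2), so the claim follows. ∎
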